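\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conv}{Convention}

\begin{document}

\title{Euler integrals over monomial sectors\\ and tropical nearby monodromy eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Esterov proved that certain weighted fans, built from the Euler characteristics of the strata of an embedded toric resolution of a holomorphic germ $f$, detect monodromy eigenvalues of $f$ at points close to the origin. His proof rests on a theory of tropical characteristic classes of analytic germs.

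We give a short proof that uses neither characteristic classes nor intersection theory. Up to sign, each weight of the fan is the Euler integral of the multiplicity of the eigenvalue over a small set given by monomial inequalities, and this identity can be checked in a single coordinate chart. The argument applies to all normal crossing resolutions, toric or not, and shows that the fans do not depend on the resolution.
\end{abstract}

\section{Introduction}

\subsection{Tropical weights as Euler characteristics}

The weight of a ray in the tropical fan of a curve germ can be found by counting real arcs. Take a monomial of degree 1 with respect to the primitive generator of the ray. On the branches that correspond to the ray, the points where this monomial is real and positive form finitely many arcs, and their number is the weight.

In this paper we make the same count in every dimension, with the Euler characteristic in place of the number of arcs. This gives a direct proof of the main theorem of \cite{E}.

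\subsection{Non-degenerate singularities}

Let $f:(\mathcal S,0)\to(\C,0)$ be a holomorphic function on an analytic germ. A number is a {\it nearby monodromy eigenvalue} of $f$ if every neighborhood of $0$ contains a point $x\in f^{-1}(0)$ at which it is an eigenvalue of the monodromy on the cohomology of the Milnor fiber. The monodromy conjecture of Denef and Loeser \cite{DL} is a statement about these numbers.

They are hard to find even when $f$ is non-degenerate with respect to its Newton polyhedron $N$, because non-degeneracy can be lost at $x\ne 0$. Esterov \cite{E} defined combinatorially the {\it tropical nearby monodromy eigenvalues} (t.n.e.'s) of $N$, see Definition \ref{defpoly}, and proved the following.

\begin{theorem}[Corollary \ref{corpoly} below; {\cite[Theorem 1.1]{E}}]\label{intro1}
If $f:(\C^n,0)\to(\C,0)$ is non-degenerate with Newton polyhedron $N$, then all t.n.e.'s of $N$ are nearby monodromy eigenvalues of $f$.
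\end{theorem}

This is an ingredient in the proof of the monodromy conjecture for non-degenerate functions of four variables \cite{ELT}.

\subsection{Nearby eigenvalues via normal crossing resolutions}

The general theorem does not assume non-degeneracy. Fix an embedding of $\mathcal S$ as a closed analytic subset of a small neighborhood of $0\in\C^n$, with coordinates $x_1,\ldots,x_n$.

\begin{definition}\label{defres}
A {\it resolution} of $f$ is a proper holomorphic map $\pi:W\to\mathcal S$ from a complex manifold, with the following properties.

1. There are finitely many smooth closed hypersurfaces $D_j\subset W$, crossing normally, such that
$$\dv(f\circ\pi)=\sum_j M_jD_j,\qquad \dv(x_i\circ\pi)=\sum_j v_{ji}D_j$$
for some integers $M_j\geqslant 0$ and vectors $v_j=(v_{j1},\ldots,v_{jn})\in\Z^n_{\geqslant 0}$.

2. The map $\pi$ is an isomorphism over $\{f\ne 0\}$.
\end{definition}

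The {\it embedded toric resolutions} of \cite{E} are the following special case. A unimodular subdivision of the positive orthant gives a toric modification $Z\to\C^n$, and one asks that the strict transforms $W$ of $\mathcal S$ and $Y$ of $\{f=0\}$ be smooth and transversal to the orbits. The $D_j$ are then the components of $Y$, for which $v_j=0$, and the components of the intersections of $W$ with the toric divisors, for which $v_j$ is the primitive generator of the corresponding ray.

A resolution determines a sum of weighted fans $\Phi_{m,I}$ for each $m\geqslant 1$ and $I\subset\{1,\ldots,n\}$. A root of unity of order $m$ is a t.n.e. of the resolution if $\Phi_{m,I}\neq 0$ for some $I$, see Definition \ref{deftne}.

\begin{theorem}[Theorem \ref{main} below; {\cite[Theorem 1.5]{E}} for toric resolutions]\label{intro2}
All t.n.e.'s of any resolution of $f$ are nearby monodromy eigenvalues of $f$.
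\end{theorem}

The proof has two steps.

-- A'Campo's formula expresses the multiplicity $F_m(x)$ of a primitive $m$-th root of unity in the monodromy $\zeta$-function at $x$ through the fiber $\pi^{-1}(x)$. This step is as in \cite{E}.

-- Each weight of $\Phi_{m,I}$ equals $\pm\int_{\Omega}F_m\,de$ for an explicit set $\Omega$ arbitrarily close to $0$ (Theorem \ref{weight}). So the weights vanish if $F_m$ does.

\begin{remark}
1. In \cite{E}, the place of the second step is taken by tropical characteristic classes of analytic germs. They are obtained by constructing a ring of relative tropical fans, invoking a relative Kouchnirenko--Bernstein--Khovanskii formula, and repeating in this setting the existence proof of \cite[Sections 2.4--2.6]{E17}. We use none of this, and do not even need to know that $\Phi_{m,I}$ is balanced. The characteristic classes of algebraic sets are studied further in \cite{G} and \cite{E24}, but we know of no other proof of Theorem \ref{intro2}.

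2. Condition 2 of Definition \ref{defres} is the usual hypothesis of A'Campo's formula. It is not written out in \cite[Definition 1.4]{E}, but it is used there when that formula is applied, and the theorem is false without it (Example \ref{excond}). We need it at the same place only: Theorem \ref{weight} holds without it.

3. For $\mathcal S=\C^n$, a resolution in the sense of Definition \ref{defres} always exists by Hironaka's theorem. Thus the restriction to toric resolutions, discussed in \cite[Remark 1.7.2]{E}, is not needed.

4. Our tools are classical. Localizing an Euler characteristic on a resolution, where a circle factor kills the unwanted strata, is the method of A'Campo \cite{AC}. Lemma \ref{local} is a form of the fact that duality of constructible functions commutes with proper direct images (\cite[Section 9.7]{KS}, \cite[Proposition 1.2]{MP}); we include a proof. Building a fan from the vectors $v_j$ is the geometric tropicalization of \cite{HKT} and \cite{Cu}. Related tropical formulas for nearby fibers and motivic volumes are given in \cite{KSt} and \cite{NP}. What we add is the choice of $\Omega$ and the resulting formula for the weights.
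\end{remark}

\subsection{Structure of the paper}

Section 2 recalls the definition of t.n.e.'s. Section 3 proves the localization lemma. In Section 4 we prove the formula for the weights and deduce Theorems \ref{intro2} and \ref{intro1}.

\section{Weighted fans of a resolution}

\begin{conv}
The letter $e$ stands for the additive Euler characteristic, which equals $(-1)^d$ on an open $d$-simplex. For a function $F$ with finitely many values, $\int F\,de=\sum_{c\neq 0} c\cdot e(F^{-1}(c))$. For $I\subset\{1,\ldots,n\}$, the torus $T^I\subset\C^n$ consists of the points whose non-zero coordinates are exactly those in $I$; in particular, $T^\varnothing=\{0\}$.
\end{conv}

\subsection{Weighted fans}

A $k$-dimensional {\it weighted fan} is an integer combination of closed $k$-dimensional rational polyhedral cones. Its {\it weight function} is the same combination of their indicator functions. Two fans are identified if their weight functions agree outside finitely many subspaces of dimension less than $k$. Thus a fan is non-zero if and only if its weight function is non-zero on a non-empty open subset of some $k$-dimensional rational subspace. A formal sum of fans of different dimensions is non-zero if one of its terms is.

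Let $p$ be a linear map induced by a homomorphism of lattices, and let $P$ be a cone. If $\dim p(P)<\dim P$, the {\it direct image} $p_*P$ is $0$. Otherwise it is $d\cdot p(P)$, where $d$ is the index of the image of the lattice of $\spn P$ in the lattice of $\spn p(P)$.

\subsection{Strata and their fans}

For a set $\sigma$ of indices $j$, put
$$D_\sigma=\bigcap_{j\in\sigma}D_j,\qquad D_\sigma^\circ=D_\sigma\setminus\bigcup_{j\notin\sigma}D_j,\qquad I(\sigma)=\{i\mid v_{ji}=0\mbox{ for all }j\in\sigma\}.$$
We only consider $\sigma$ with $D_\sigma\neq\varnothing$. The manifold $D_\sigma$ is the disjoint union of the strata $D_\tau^\circ$ with $\tau\supset\sigma$, and $\pi$ maps $D^\circ_\sigma$ to $T^{I(\sigma)}$.

Fix $m$ and $I$. Let $\mathcal V_{m,I}$ be the collection of all $\sigma$ such that $I(\sigma)=I$, exactly one of the numbers $M_j$, $j\in\sigma$, is non-zero, and $m$ divides this number.

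Let $\bar v_j\in\Z^I$ be the coordinate projection of $v_j$. For a set $Q$ of indices, let $P_Q\subset\R^I$ be the closed cone generated by the $\bar v_j$, $j\in Q$. If these vectors are linearly independent, let $\ind Q$ be the index in $\Z^I\cap\spn P_Q$ of the lattice that they generate. Otherwise put $\ind Q=0$. So $[Q]=\ind Q\cdot P_Q$ is the direct image of the orthant $\R^Q_{\geqslant 0}$ under the map sending its generators to the $\bar v_j$.

\begin{definition}\label{deftne}
A root of unity of order $m$ is a {\it t.n.e. of the resolution in} $\C^I$ if
\begin{equation}\label{eqphi}
\Phi_{m,I}=\sum_{\sigma\in\mathcal V_{m,I}}\ \sum_{\tau\supset\sigma,\ I(\tau)=\varnothing} e(D_\tau^\circ)\cdot[\tau\setminus\sigma]\ \ne\ 0.
\end{equation}
\end{definition}

The condition $I(\tau)=\varnothing$ says that $D_\tau^\circ$ lies over the origin. It holds if and only if $P_{\tau\setminus\sigma}$ meets the open orthant $\R^I_{>0}$, and then the relative interior of $P_{\tau\setminus\sigma}$ lies in this orthant. Hence the $k$-dimensional component of $\Phi_{m,I}$ is determined by its weights at the points $v\in\R^I_{>0}$, which are
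\begin{equation}\label{eqw}
w_k(v)=\sum_{\sigma\in\mathcal V_{m,I}}\ \sum_{\substack{\tau\supset\sigma,\ |\tau\setminus\sigma|=k,\\ v\in P_{\tau\setminus\sigma}}} e(D_\tau^\circ)\,\ind(\tau\setminus\sigma).
\end{equation}

\begin{remark}\label{remdict}
For an embedded toric resolution, this is \cite[Definition 5.9]{E} written out. That definition assumes that $m$ divides the multiplicity of no component of $Y$. Then $Y$ does not contribute to \eqref{eqphi}: its components cannot occur in $\sigma$, and if one occurs in $\tau\setminus\sigma$, then $\ind(\tau\setminus\sigma)=0$. The sum in \cite{E} is $\sum_\sigma\pi_*\langle D_\sigma^\circ\rangle$, where $D_\sigma^\circ$ is regarded as a subset of its orbit $H$, and
$$\langle D_\sigma^\circ\rangle=\sum_E e(D_\sigma\cap E\setminus Y)\cdot P_E.$$
Here $E$ runs over the orbits of $\overline H$ lying over $0$, and $P_E$ is the cone of $E$ in the fan of $\overline H$. (This is the value that the adjunction, product and normalization axioms of \cite[Definition 3.12]{E} prescribe, since the initial degeneration of $D_\sigma^\circ$ along $P_E$ is the product of $D_\sigma\cap E\setminus Y$ and a torus.) The set $D_\sigma\cap E\setminus Y$ is a disjoint union of strata $D^\circ_\tau$, and $\pi_*P_E=[\tau\setminus\sigma]$ for each of them, because $P_E$ is unimodular. This gives \eqref{eqphi}.
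\end{remark}

\begin{example}\label{excond}
For $I=\varnothing$, the fan \eqref{eqphi} is the number $\sum_{\sigma\in\mathcal V_{m,\varnothing}}e(D^\circ_\sigma)$. Take the smooth germ $f=x_1+x_2+x_3^2$. Blow up the origin, and then the point where the strict transform of the $x_3$-axis meets the exceptional plane. Only the second exceptional plane has $M_j=2$. The rest of the divisor of $f\circ\pi$ meets it in two lines, whose complement has $e=0$. So $\Phi_{2,\varnothing}=0$.

Now blow up the strict transform of the $x_3$-axis as well. The map is still toric, and $Y$ is still smooth and transversal to the orbits, but condition 2 of Definition \ref{defres} fails. One point of the above complement is replaced by a projective line, so $\Phi_{2,\varnothing}$ becomes 1, although $-1$ is not a nearby monodromy eigenvalue of $f$.
\end{example}

\section{Localizing the Euler characteristic}

Call a subset of a real analytic manifold {\it tame} if it is subanalytic and relatively compact, and call a map tame if its graph is. We use three standard facts (\cite[Chapters 4, 8 and 9]{D98}, applicable to subanalytic sets by \cite{D86}).

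(a) On tame sets, $e$ is additive and satisfies the Fubini formula $e(A)=\int e(p^{-1}(x))\,de(x)$ for every tame map $p$ defined on $A$. On locally compact sets it is the Euler characteristic with compact supports, which is a multiplicative topological invariant.

(b) A compact tame set has a subanalytic triangulation compatible with any finite collection of tame subsets.

(c) A continuous tame function is a trivial fibration over $(0,\eps]$ for small $\eps>0$ (Hardt's theorem).

For a tame set $A$ in a manifold $X$ and a tame function $\rho:A\to[0,\infty)$, put
$$e(A,\rho)=e\bigl(\{\rho<\eps\}\bigr)\quad\mbox{for small }\eps>0.$$
By (a), this does not depend on $\eps$. For each $z\in X$, choose a continuous subanalytic function $d_z\geqslant 0$ on $X$ that vanishes exactly at $z$.

\begin{lemma}\label{local}
1. If tame functions $\rho,\rho':A\to[0,\infty)$ tend to $0$ along the same sequences in $A$, then $e(A,\rho)=e(A,\rho')$.

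2. We have $\displaystyle e(A,\rho)=\int_X e\bigl(A,\max(\rho,d_z)\bigr)\,de(z)$.
\end{lemma}

\begin{proof}
Identify $A$ with the graph of $(\rho,\rho')$ in $X\times\R^2$, taking $\rho'=\rho$ for part 2. On the compact closure $\bar A$ of this graph, the functions $\rho$, $\rho'$ and $d_z$ are continuous, and $\rho$ and $\rho'$ have the same zero set $K\subset X\times\{0\}=X$. Triangulate $\bar A$ compatibly with $A$ and $K$. After a barycentric subdivision, $K$ meets each closed simplex in a single face, possibly empty. Both claims are additive in $A$, and the indicator function of $A$ is an integer combination of those of closed simplices. So we may replace $A$ by a closed simplex $\Delta$.

Let $h\geqslant 0$ be continuous and tame on $\Delta$. By (c), the compact set $\{h\geqslant\eps\}$ is a deformation retract of $\{h>0\}$. Hence
$$e(\Delta,h)=1-\chi\bigl(\Delta\setminus h^{-1}(0)\bigr),$$
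where $\chi$ is the ordinary, homotopy invariant, Euler characteristic. The right hand side depends only on the zero set of $h$, which proves part 1.

The complement of a proper face in $\Delta$ is contractible, so $e(\Delta,\rho)$ is 1 if $\Delta\subset K$, and 0 otherwise. The zero set of $\max(\rho,d_z)$ is $\{z\}\cap K$. Removing it leaves $\Delta$ contractible, unless $z$ lies in $K$ and in the interior of $\Delta$. In that case what is left is homotopy equivalent to $\partial\Delta$, and the integrand equals $(-1)^{\dim\Delta}$. Such points $z$ exist only if $\Delta\subset K$, and then they form an open simplex, with $e=(-1)^{\dim\Delta}$. So the integral is also 1 if $\Delta\subset K$, and 0 otherwise.
\end{proof}

\section{Tropical nearby monodromy eigenvalues}

\subsection{Monomial sectors}

Let $I\ne\varnothing$, and let $L\subset\R^I$ be a rational subspace of dimension $k$. Call a point $v\in L\cap\R^I_{>0}$ {\it generic} if each of the subspaces $\spn P_Q$ that contains $v$ contains all of $L$. This excludes finitely many proper subspaces of $L$. Given a generic $v$, choose

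-- vectors $a_1,\ldots,a_k\in\Z^I$ that, as linear functions, restrict to a basis of the lattice dual to $L\cap\Z^I$;

-- vectors $b_1,\ldots,b_l\in\Z^I$, including the standard basis, such that the open cone $C=\{u\in\R^I\mid b_i\cdot u>0\mbox{ for all }i\}$ contains $v$ and meets only those cones $P_Q$ that contain $v$.

For the second choice, add to the standard basis, for each cone $P_Q$ not containing $v$, a vector that is positive on $v$ and non-positive on $P_Q$. Put $\rho(x)=\max_i|x^{b_i}|$, and define the {\it monomial sector}
$$\Omega_\eps=\{x\in T^I\mid x^{a_1},\ldots,x^{a_k}\in\R_{>0},\ \ \rho(x)<\eps\}.$$
It is a semialgebraic subset of the $\eps$-polydisc around $0$. For $x\in T^I$, put
$$F_m(x)=\sum_{\sigma\in\mathcal V_{m,I}}e\bigl(D_\sigma^\circ\cap\pi^{-1}(x)\bigr).$$

\begin{theorem}\label{weight}
For generic $v$ and all small $\eps>0$, we have
$$w_k(v)=(-1)^k\int_{\Omega_\eps}F_m\,de.$$
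\end{theorem}

\begin{proof}
Fix $\sigma\in\mathcal V_{m,I}$ and a small $\eps_0>0$. Since $\pi$ is proper, $A=D_\sigma^\circ\cap\pi^{-1}(\Omega_{\eps_0})$ is a tame subset of the manifold $D_\sigma$, and $\rho\circ\pi$ is a tame function on it. By the Fubini formula and Lemma \ref{local}.2, the contribution of $\sigma$ to the integral is
$$e(A,\rho\circ\pi)=\int_{D_\sigma}\mu\,de,\qquad\mbox{where }\ \mu(z)=e\bigl(A,\max(\rho\circ\pi,d_z)\bigr).$$
In view of \eqref{eqw}, it is enough to prove that, for $z\in D_\tau^\circ\subset D_\sigma$ and $Q=\tau\setminus\sigma$,
\begin{equation}\label{eqmu}
\mu(z)=\begin{cases}(-1)^k\ind Q&\mbox{if } v\in P_Q\mbox{ and }|Q|=k,\\ 0&\mbox{otherwise.}\end{cases}
\end{equation}

{\it Removing the units.} Take holomorphic coordinates $(y,y')$ on $D_\sigma$, centered at $z$, such that $y=(y_j)_{j\in Q}$ and $y_j$ is a local equation of $D_j$. For $c\in\Z^I$ we have
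$$x^c\circ\pi=u_c\cdot y^{(c)},\qquad\mbox{where }\ y^{(c)}=\prod_{j\in Q}y_j^{\,c\cdot\bar v_j}$$
and $u_c$ is an invertible holomorphic function near $z$. If $v\in P_Q$, then $\spn P_Q\supset L$ by genericity, so the $k\times|Q|$ matrix $(a_i\cdot\bar v_j)$ has rank $k$. In this case we solve the linear system $\sum_j(a_i\cdot\bar v_j)h_j=\log u_{a_i}$ for holomorphic functions $h_j$ and replace $y_j$ by $y_j\exp h_j$. In the new coordinates, $u_{a_1}=\ldots=u_{a_k}=1$.

Whether or not $v\in P_Q$, the function $\max(\rho\circ\pi,d_z)$ tends to $0$ along the same sequences in $A$ as
$$\rho'=\max\bigl(\|y\|,\ \|y'\|,\ |y^{(b_1)}|,\ldots,|y^{(b_l)}|\bigr).$$
Here $\|\cdot\|$ is the maximum norm, and $\rho'$ is truncated at a small positive constant and extended by that constant outside the chart. By Lemma \ref{local}.1, we get $\mu(z)=e(A\cap\{\rho'<\eps\})$ for small $\eps$.

{\it Polar coordinates.} Write $y_j=\theta_j\exp(-\xi_j)$ with $|\theta_j|=1$ and $\xi_j\in\R$, and put $R=-\log\eps>0$. The inequality $\rho'<\eps$ says that $\|y'\|<\eps$ and that $\xi$ lies in the open convex polyhedron
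$$\Pi=\Bigl\{\xi\in\R^Q\ \Big|\ \xi_j>R\mbox{ for all }j,\quad b_i\cdot\sum_j\xi_j\bar v_j>R\mbox{ for all }i\Bigr\}.$$
Rescaling $\xi$, we see that $\Pi$ is non-empty if and only if $P_Q$ meets $C$, that is, if and only if $v\in P_Q$. This proves \eqref{eqmu} for $v\notin P_Q$.

Let $v\in P_Q$. Among the conditions defining $A$, the inequality $\rho\circ\pi<\eps_0$ follows from $\rho'<\eps$. The positivity of the $x^{a_i}$ says that $\theta$ lies in the group
$$G=\{\theta\in(S^1)^Q\mid\theta^{(a_1)}=\ldots=\theta^{(a_k)}=1\}.$$
Therefore
$$A\cap\{\rho'<\eps\}\ \cong\ \Pi\times G\times\{\|y'\|<\eps\},\qquad\mbox{and}\qquad\mu(z)=(-1)^{|Q|}\,e(G).$$
If $|Q|>k$, then $G$ is a finite union of compact tori of dimension $|Q|-k>0$, so $e(G)=0$. If $|Q|=k$, then the $\bar v_j$, $j\in Q$, form a basis of $L$, and $G$ is finite of order $|\det(a_i\cdot\bar v_j)|=\ind Q$. This proves \eqref{eqmu}.
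\end{proof}

\subsection{From weights to eigenvalues}

For $x\in f^{-1}(0)$, let $h_q$ be the monodromy on the $q$-th cohomology of the Milnor fiber at $x$, and let $\zeta_x(t)=\prod_q\det(1-th_q)^{(-1)^q}$. A'Campo's formula (\cite{AC}; see \cite[Section 6.1]{Di} for singular $\mathcal S$) states that
$$\zeta_x(t)=\prod_{j:\ M_j>0}(1-t^{M_j})^{e(D_j^*\cap\pi^{-1}(x))},$$
where $D_j^*$ is the complement in $D_j$ of all other $D_{j'}$ with $M_{j'}>0$. The set $D_j^*$ is the disjoint union of the strata $D^\circ_\sigma$ such that $j$ is the only index in $\sigma$ with a non-zero multiplicity. So, for $x\in T^I$, the order of $\zeta_x$ at every primitive $m$-th root of unity is $F_m(x)$. This includes the case $I=\varnothing$, with $F_m(0)$ defined by the same sum.

\begin{theorem}\label{main}
Let $s$ be a t.n.e. of a resolution of $f$ in $\C^I$. Then every neighborhood of $0$ contains a point $x\in T^I\cap f^{-1}(0)$ such that $s$ is a zero or a pole of $\zeta_x$ and a monodromy eigenvalue of $f$ at $x$.
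\end{theorem}

\begin{proof}
Let $m$ be the order of $s$. If $I=\varnothing$, then $F_m(0)=\Phi_{m,\varnothing}\ne0$, and we take $x=0$. Otherwise $w_k(v)\ne 0$ for some $k$ and some generic point $v$ of a $k$-dimensional rational subspace. By Theorem \ref{weight}, for every small $\eps$ there is a point $x\in\Omega_\eps$ with $F_m(x)\ne0$. It lies in $f^{-1}(0)$, since $f\circ\pi$ vanishes on $D_\sigma^\circ$ for $\sigma\in\mathcal V_{m,I}$. In both cases, $\zeta_x$ has non-zero order at $s$ and at $s^{-1}$, so $s$ is an eigenvalue of some $h_q$.
\end{proof}

\begin{remark}
The fans $\Phi_{m,I}$ depend only on $f$ and the embedding $\mathcal S\subset\C^n$. Indeed, $F_m$ is determined by the functions $\zeta_x$, and the point $v$ and the sector $\Omega_\eps$ can be chosen to suit two resolutions at once.
\end{remark}

\begin{example}
Let $f=(x_3+x_1x_4)^2+(x_2-x_1^2)x_4^2$ and $I=\{1,2\}$. At a point of $T^I$, the singularity of $f$ is a cylinder over a Whitney umbrella if $x_2=x_1^2$, and over a node otherwise. The $\zeta$-functions are $1-t^2$ and $1$, so $F_2$ is the indicator function of this parabola. For $v=(1,2)$ and $a_1=(1,0)$, the sector meets the parabola in one open arc. Hence the ray through $(1,2)$ has weight 1 in $\Phi_{2,I}$.
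\end{example}

\subsection{The case of Newton polyhedra}

Let $f:(\C^n,0)\to(\C,0)$ have Newton polyhedron $N$. It is {\it non-degenerate} if, for every bounded face $\gamma\subset N$, the sum $f^\gamma$ of its terms with exponents in $\gamma$ has $0$ as a regular value on $(\C\setminus 0)^n$. Write $N(v)$ for the minimum of $v\in\R^n_{\geqslant0}$ on $N$, and $U_\Gamma$ for the vector space parallel to a face $\Gamma$.

A face $\Gamma\subset N$ is a {\it $V_I$-face} if its recession cone is $\R^I_{\geqslant 0}$ and its affine span is a hyperplane in a coordinate subspace $\R^J$, at a lattice distance $m_\Gamma>0$ from the origin. Then $\R^I\subset U_\Gamma$, and restriction of linear functions gives a map $p:U_\Gamma^*\to\R^I$. For a bounded face $\gamma\subset\Gamma$, let $\gamma^\circ\subset U^*_\Gamma$ be the cone of linear functions that attain their minimum over $\Gamma$ at all points of $\gamma$. Let $\Vol\gamma$ be the lattice volume, normalized to be 1 for a unimodular simplex, and in particular for a vertex.

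\begin{definition}\label{defpoly}
A root of unity of order $m>1$ is a {\it t.n.e. of $N$ in} $\C^I$ if
$$\Phi_{m,I}(N)=\sum_{\Gamma}\ \sum_{\gamma\subset\Gamma}(-1)^{\dim\gamma}\Vol\gamma\cdot p_*\gamma^\circ\ \ne\ 0,$$
where $\Gamma$ runs over the $V_I$-faces with $m\mid m_\Gamma$, and $\gamma$ runs over the bounded faces of $\Gamma$, vertices included.
\end{definition}

Up to an overall sign, this is the sum in \cite[Definition 5.16]{E}.

\begin{corollary}\label{corpoly}
If $f$ is non-degenerate and $s$ is a t.n.e. of $N$ in $\C^I$, then every neighborhood of $0$ contains a point of $T^I$ at which $s$ is a monodromy eigenvalue of $f$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, it suffices to find a resolution with $\Phi_{m,I}=\Phi_{m,I}(N)$. Take a unimodular subdivision $\Sigma$ of the dual fan of $N$ that keeps all the unimodular cones of that fan \cite[Theorem 11.1.9]{CLS}. Let $\pi$ be its toric modification, restricted over a small neighborhood of $0$. We identify a cone $\tau\in\Sigma$ with the set of its rays, and write $N^\tau$ for the face of $N$ on which all vectors of $\tau$ attain their minimum.

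By \cite{V}, the toric divisors and the strict transform $Y$ cross normally, and their multiplicities in $\dv(f\circ\pi)$ are $N(v_j)$ and $1$ respectively. The orbit of $\tau$ lies over $0$ if and only if $\gamma=N^\tau$ is bounded, and then $Y$ is given on it by $f^\gamma=0$. By the formula of Kouchnirenko and Khovanskii \cite{Ko}, \cite{Kh}, the complement of $Y$ in this orbit has
\begin{equation}\label{eqk}
e(D_\tau^\circ)=\begin{cases}(-1)^{\dim\gamma}\Vol\gamma&\mbox{if }\spn\tau=U_\gamma^\perp,\\ 0&\mbox{otherwise.}\end{cases}
\end{equation}

Let $\phi_J$ be the face of the orthant generated by the standard basis vectors with indices outside $J$. A vector $v$ in its relative interior has $N(v)=0$ if and only if $N\cap\R^J\ne\varnothing$. In that case $\phi_J$ is the dual cone of the face $N\cap\R^J$, so it belongs to $\Sigma$. These $\phi_J$ are therefore the only cones of $\Sigma$ on which $N(\cdot)$ vanishes. In particular, $\pi$ is an isomorphism over $\{f\ne0\}$, so it is a resolution.

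Since $m>1$, the divisor $Y$ does not contribute to \eqref{eqphi}, as in Remark \ref{remdict}. So each $\sigma\in\mathcal V_{m,I}$ is generated by one of these $\phi_J$ and one more vector $v_j$, where $N(v_j)$ is a positive multiple of $m$. The restriction of $v_j$ to $\R^J$ is primitive, because $\sigma$ is unimodular. The face $\Gamma=N^\sigma$ lies in $\R^J$ and has recession cone $\R^I_{\geqslant0}$. By \eqref{eqk}, a cone $\tau\supset\sigma$ can contribute to \eqref{eqphi} only if $\gamma=N^\tau$ is a bounded face of $\Gamma$ and
$$\spn\tau=U_\gamma^\perp\supset U_\Gamma^\perp\supset\spn\sigma.$$

If $U_\Gamma^\perp\ne\spn\sigma$, then the projection to $\R^I$ kills the non-zero subspace $U_\Gamma^\perp/\spn\sigma$ of $\spn\tau/\spn\sigma$. So $[\tau\setminus\sigma]=0$, and $\sigma$ contributes nothing.

If $U_\Gamma^\perp=\spn\sigma$, then $\Gamma$ is a $V_I$-face with $m_\Gamma=N(v_j)$. Each $V_I$-face with $m\mid m_\Gamma$ arises from exactly one $\sigma$, because it is a facet of $N\cap\R^J$, and the star of $\phi_J$ in $\Sigma$ subdivides the dual fan of $N\cap\R^J$. For a given $\gamma$, the images of the above cones $\tau$ in $\R^n/\spn\sigma=U_\Gamma^*$ form a unimodular subdivision of $\gamma^\circ$. Hence the fans $[\tau\setminus\sigma]$ add up to $p_*\gamma^\circ$, and \eqref{eqk} turns \eqref{eqphi} into $\Phi_{m,I}(N)$.
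\end{proof}

\end{document}
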